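# Sharp convergence rates for the SO(3) and SO(2) decompositions in channel flow

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the truncation error of the SO(3) and SO(2) decompositions of velocity structure functions of every order, with constants independent of the Reynolds number. For velocity increments with Hölder exponent $s$, truncation at angular order $N$ leaves an error $O(N^{-2s})$ for SO(2). For SO(3) the error is $O(N^{1/6-2s})$ if the centre of the sphere is averaged over a window, and $O(N^{1/2-s})$ if it is fixed. None of these exponents can be lowered. We also identify the leading part of the SO(2) error: it is twice the streamwise correlation of the motions that are too narrow to be resolved. For a streak pattern, the $m=2$ and $m=4$ modes cross at $0.88$ times the streak spacing.

## 1. Introduction

In the theory of Kolmogorov (1941), the small scales of turbulence are isotropic. Near a wall this fails over a wide range of scales, and the isotropic and anisotropic fluctuations have to be separated. Arad, L'vov & Procaccia (1999) did this by expanding structure functions in irreducible representations of the rotation group. The method has since been applied to channel flow (Arad *et al.* 1999), to shear-dominated scales (Casciola *et al.* 2005) and to high anisotropic sectors (Iyer *et al.* 2017). Biferale & Procaccia (2005) give a review.

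Biferale, Lohse, Mazzitelli & Toschi (2000), hereafter BLMT, added an SO(2) decomposition in planes parallel to the wall and tested both expansions on a simulated channel. They made three observations.

- The SO(3) sum up to $j=4$ reproduces the streamwise structure function poorly at large scales. In the buffer layer it does so at small scales too, which they attributed to a lack of isotropization.
- In the buffer layer, the SO(2) sum up to $|m|=8$ fails at large scales.
- There the $m=2$ and $m=4$ modes cross near $R^+=90$, which they attributed to streaks.

As far as we know, this literature contains no bound on the truncation error. General approximation theory gives only a partial answer. Partial sums of spherical harmonics can amplify a bounded function by $N^{1/2}$ (Gronwall 1914). For homogeneous Kolmogorov turbulence this leads to a second-order error $O(N^{-1/6})$. We obtain $O(N^{-1/2})$, at every order if the velocity is bounded, and show that the exponent is optimal.

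Our proof starts from the expansion of a plane wave. Carayol & Collino (2004) studied its truncation when $N$ exceeds the wavenumber, whereas we need a bound for all wavenumbers. On the circle such a bound is known in substance, from Alpár's theorem on changes of variable in Fourier series (see Wright 2016) and from Stein & Wainger (1978). We use the dyadic method of the latter. On the sphere a focusing effect appears, related to that of Pinsky (1994), and it costs exactly $N^{1/6}$.

Section 2 states the main results and section 3 proves them. Section 4 relates the SO(2) error to streaks, and section 5 concludes. Two appendices treat an oscillatory integral and the tensorial decomposition.

## 2. SO(3) and SO(2) decompositions

Let $x,y,z$ be the streamwise, wall-normal and spanwise coordinates, and let $\mathbf u$ be a measurable random velocity field. For a unit vector $\mathbf n$ and an integer $p\ge2$, put

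$$S^{(p)}(\mathbf x,R,\mathbf n)=\Big\langle\big[(\mathbf u(\mathbf x+\tfrac R2\mathbf n)-\mathbf u(\mathbf x-\tfrac R2\mathbf n))\cdot\mathbf n\big]^p\Big\rangle .$$

Thus $R$ is the full separation. We consider three functions of $\mathbf n$.

**The planar function** $D^{(p)}$ is the restriction of $S^{(p)}$ to $\mathbf n=(\cos\phi,0,\sin\phi)$, for statistics homogeneous in $x$ and $z$. Its SO(2) decomposition is $\sum_m d_m^{(p)}(y,R)e^{im\phi}$.

**The windowed function** is

$$S^{(p)}_\psi=\int\psi(\boldsymbol\xi)\,S^{(p)}(\mathbf x_0+R\boldsymbol\xi,R,\mathbf n)\,d\boldsymbol\xi ,$$

where $\psi$ is smooth, has integral one and is supported in $|\boldsymbol\xi|\le1/2$. In a channel this averages over the height of the centre. In homogeneous turbulence it changes nothing.

**The fixed-centre function** is $S^{(p)}(\mathbf x_0,R,\mathbf n)$, the one analysed by BLMT.

Let $T_N$ be the projection on $|m|\le N$ for the circle, or on $j\le N$ for the sphere. The truncation error is $E_N=1-T_N$.

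Write $\|X\|_q=\langle|X|^q\rangle^{1/q}$. With $B$ the ball of radius $2R$ about $\mathbf x_0$, define

$$\sigma_q(\ell)=\sup\{\|\mathbf u(\mathbf x)-\mathbf u(\mathbf x')\|_q:\ \mathbf x,\mathbf x'\in B,\ |\mathbf x-\mathbf x'|\le\ell\}.$$

For $D^{(p)}$, the set $B$ is a disc in the plane and only the two in-plane components are kept. We assume $\sigma_q(\ell)\to0$ as $\ell\to0$. Subdividing a segment gives $\sigma_q(N\ell)\le N\sigma_q(\ell)$. If $B$ crosses a no-slip wall, we put $\mathbf u=0$ in the solid, which does not increase $\sigma_q$.

**Theorem 1.** *Let $2\le q\le r\le\infty$ satisfy $1/q+(p-2)/r\le1/2$. For $N\ge2p$,*

$$\max_{\mathbf n}|E_ND^{(p)}|\le C\,\sigma_q(R/N)^2\,\sigma_r(R)^{p-2},\tag{2.1}$$

$$\max_{\mathbf n}|E_NS_\psi^{(p)}|\le C\,[\psi]\,N^{1/6}\,\sigma_q(R/N)^2\,\sigma_r(R)^{p-2},\tag{2.2}$$

$$\max_{\mathbf n}|E_NS^{(p)}|\le C\,N^{1/2}\,\sigma_q(R/N)\,\sigma_r(R)^{p-1}.\tag{2.3}$$

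*Here $[\psi]=\int(1+|\mathbf k|)^2|\hat\psi|\,d\mathbf k$, and $C$ depends only on $p$.*

The estimates (2.1) and (2.2) are the main ones. The bound (2.3) follows from classical results, and its interest is that it cannot be improved.

For $p=2$ one takes $q=r=2$. For higher orders one may take any $q>2$ if all moments are finite, and $q=2$ if the velocity is bounded. The rate in $N$ is therefore governed by the low-order scaling exponents, however intermittent the high orders are.

If $\sigma_q(\ell)\le C\ell^s$, Theorem 1 gives the following rates.

| Decomposition | Error | Convergence guaranteed for | Error at $s=1/3$ |
|---|---|---|---|
| SO(2) | $N^{-2s}$ | $s>0$ | $N^{-2/3}$ |
| SO(3), windowed | $N^{1/6-2s}$ | $s>1/12$ | $N^{-1/2}$ |
| SO(3), fixed centre | $N^{1/2-s}$ | $s>1/2$ | $N^{1/6}$ |

**Theorem 2.** *Let $p\ge2$, with $p$ even in the case of (2.3). For all large $N$, each of (2.1)–(2.3) is attained, up to a constant factor, by a smooth divergence-free field. Moreover, for each $0<s<1$ and each row of the table, there is a divergence-free random field, uniformly Hölder of exponent $s$ on $B$, whose error is not $O(N^\gamma)$ for any exponent $\gamma$ smaller than the one listed.*

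In particular, the windowed SO(3) series can diverge when $s<1/12$. The fixed-centre series can diverge when $s<1/2$, and this includes the Kolmogorov value.

## 3. SO(3) analysis

The circle and the sphere are treated together. Put $\Lambda_N=1$ on the circle and $\Lambda_N=N^{1/6}$ on the sphere.

### 3.1. Plane waves

We use phases of the form

$$\Theta(t)=c_1t+c_2(1-\cos t)+c_3(t-\sin t),$$

and write $\rho(\tau)=|c_1|\tau+|c_2|\tau^2+|c_3|\tau^3$. Appendix A shows that, for $0<\tau\le\pi$ and any interval $I\subset[-\tau,\tau]$,

$$\Big|\int_Ia\,e^{i\Theta}dt\Big|\le C\tau\rho(\tau)^{-1/3}\Big(\sup_I|a|+\int_I|a'|\Big).\tag{3.1}$$

**Lemma.** *Let $P$ be a polynomial of degree at most $N/2$, with $N\ge2$. For every wavevector $\mathbf k$,*

$$\max_{\mathbf n}\big|E_N[Pe^{i\mathbf k\cdot\mathbf n}]\big|\le C_P\Lambda_N\min(1,|\mathbf k|^2/N^2).\tag{3.2}$$

*For $|\mathbf k|\le N/12$, the factor $\Lambda_N$ can be replaced by $2^{-N/4}$.*

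*Proof.* **Small wavenumbers.** Let $|\mathbf k|\le N/12$ and $L=\lfloor N/2\rfloor+1$. The first $L$ terms of the exponential series, multiplied by $P$, are annihilated by $E_N$. The remainder of the series is at most

$$|\mathbf k|^L/L!\le(2e|\mathbf k|/N)^L\le C2^{-N/2}|\mathbf k|^2/N^2 .$$

The norm of $T_N$ on bounded functions is at most $(N+1)^2$, so the last assertion follows. It remains to show that $|T_Nf|\le C_P\Lambda_N$ for $f=Pe^{i\mathbf k\cdot\mathbf n}$ and all $\mathbf k$.

**The circle.** Measure the angle $t$ from the point of evaluation, so that $\mathbf k\cdot\mathbf n=k_1\cos t+k_2\sin t$. Put $\mu=N+\frac12$. Dirichlet's formula gives

$$T_Nf(0)=\frac{e^{ik_1}}{2\pi i}(H_+-H_-),\qquad H_\pm=\mathrm{p.v.}\!\int_{-\pi}^{\pi}a(t)e^{i\Theta_\pm(t)}\frac{dt}t .\tag{3.3}$$

Here $a=P\,(t/2)/\sin(t/2)$ is smooth, and $\Theta_\pm$ has coefficients $(c_1,c_2,c_3)=(k_2\pm\mu,-k_1,-k_2)$.

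Choose $\tau_0$ with $\rho(\tau_0)=1$, or $\tau_0=\pi$ if $\rho(\pi)<1$. For $|t|\le\tau_0$ we have $|ae^{i\Theta}-a(0)|\le C|t|/\tau_0$, so this range contributes $O(1)$. On the dyadic range $|t|\sim2^l\tau_0$, the estimate (3.1) with amplitude $a/t$ gives $O(2^{-l/3})$. Summing over $l$ shows that $H_\pm=O(1)$.

**The sphere.** Use polar angles $(\theta,\phi)$ about the point of evaluation, and now put $\mu=N+1$. The kernel of $T_N$ for the normalized surface measure is

$$\sum_{j\le N}(2j+1)P_j(\cos\theta)=\mu P_N^{(1,0)}(\cos\theta).$$

For $1/N\le\theta\le\pi-1/N$, Theorem 8.21.13 of Szegő (1975) states that

$$P_N^{(1,0)}(\cos\theta)=\frac{\cos(\mu\theta-3\pi/4)+O(1/(N\sin\theta))}{(\pi N)^{1/2}\sin^{3/2}(\theta/2)\cos^{1/2}(\theta/2)} .$$

On the two remaining caps the kernel is at most $\mu^2$. Hence, for any bounded $f$ with azimuthal mean $\bar f$,

$$T_Nf(\text{pole})=\Big(\frac N\pi\Big)^{1/2}\int_0^\pi\cot^{1/2}\!\Big(\frac\theta2\Big)\cos\Big(\mu\theta-\frac{3\pi}4\Big)\bar f(\theta)\,d\theta+O(\sup|f|).\tag{3.4}$$

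Write $\mathbf k\cdot\mathbf n=k_\parallel\cos\theta+k_\perp\cos\phi\sin\theta$. For fixed $\phi$, the two phases in (3.4) equal a constant plus a phase $\Theta$ with $c_1=k_\perp\cos\phi\pm\mu$.

On $\tau/2\le\theta\le\tau$, the amplitude has supremum and variation $O(\tau^{-1/2})$. Since $\rho(\tau)\ge|c_1|\tau$, this range contributes $O(\tau^{1/6}|c_1|^{-1/3})$ by (3.1). Summing over $\tau=2^{-l}\pi$ and then integrating over $\phi$ gives

$$|T_Nf|\le C+CN^{1/2}\mu^{-1/3}\sup_{b\ge0}\int_0^{2\pi}|1+b\cos\phi|^{-1/3}d\phi .$$

The last integral is clearly bounded for $b\le1/2$. For $b>1/2$ it equals

$$2b^{-1/3}\int_{-1}^1|t+1/b|^{-1/3}(1-t^2)^{-1/2}dt,$$

which is bounded by Hölder's inequality with exponents $5/2$ and $5/3$. Thus $|T_Nf|\le CN^{1/6}$. ∎

### 3.2. Moments of every order: proof of Theorem 1

Rescale so that $R=1$ and $\mathbf x_0=0$. Write $\sigma=\sigma_q(1/N)$ and $V=\sigma_r(1)$. By planar homogeneity, $D^{(p)}$ equals its average over a fixed two-dimensional window. So one argument proves both (2.1) and (2.2).

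**Localization.** Let $\mathbf u_B$ be the spatial mean of $\mathbf u$ over $B$. Let $\chi$ be a smooth cut-off, equal to one for $|\mathbf x|\le1$ and to zero for $|\mathbf x|\ge3/2$. Put $\mathbf v=\chi(\mathbf u-\mathbf u_B)$. Minkowski's inequality and $\sigma_q(1)\le N\sigma$ give, for $|\mathbf h|\le1/N$,

$$\|\mathbf v(\mathbf x)\|_r\le CV,\qquad N^{-1}\|\mathbf v(\mathbf x)\|_q+\|\mathbf v(\mathbf x+\mathbf h)-\mathbf v(\mathbf x)\|_q\le C\sigma .\tag{3.5}$$

The increments that enter the windowed function are the same for $\mathbf u$ and $\mathbf v$. Expanding the $p$th power, we obtain a finite sum of terms $P(\mathbf n)\langle F(\mathbf n)\rangle$, where

$$F(\mathbf n)=\int\psi(\boldsymbol\xi)f(\boldsymbol\xi+\tfrac12\mathbf n)\,g(\boldsymbol\xi-\tfrac12\mathbf n)\,d\boldsymbol\xi .$$

Here $P$ is a monomial of degree $p$, and $f,g$ are monomials in the components of $\mathbf v$, of degrees $\alpha$ and $p-\alpha$.

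**The terms with $1\le\alpha\le p-1$.** Put $\omega(\mathbf k)=\min(1,(1+|\mathbf k|)/N)$. Then $\omega^2$ is at most a constant times the sum of $N^{-2}$ and the average of $|e^{i\mathbf k\cdot\mathbf h}-1|^2$ over $|\mathbf h|\le1/N$. Also,

$$|f(\mathbf x+\mathbf h)-f(\mathbf x)|\le C|\mathbf v(\mathbf x+\mathbf h)-\mathbf v(\mathbf x)|\,\big(|\mathbf v(\mathbf x+\mathbf h)|+|\mathbf v(\mathbf x)|\big)^{\alpha-1}.$$

Since $1/q+(\alpha-1)/r\le1/2$, Plancherel's theorem, Hölder's inequality and (3.5) yield

$$\Big\langle\int\omega^2|\hat f|^2d\mathbf k\Big\rangle\le C\sigma^2V^{2(\alpha-1)}.\tag{3.6}$$

The same holds for $g$, with $p-\alpha$ in place of $\alpha$.

Up to a normalizing constant, $F$ is the absolutely convergent integral

$$F(\mathbf n)=\iint\hat f(\mathbf k)\hat g(\mathbf k')\hat\psi(-\mathbf k-\mathbf k')\,e^{i(\mathbf k-\mathbf k')\cdot\mathbf n/2}\,d\mathbf k\,d\mathbf k' .$$

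We have $|\mathbf k-\mathbf k'|/2\le(1+|\mathbf k|)(1+|\mathbf k+\mathbf k'|)$, and the same with $\mathbf k$ and $\mathbf k'$ exchanged. Therefore

$$\min\Big(1,\frac{|\mathbf k-\mathbf k'|^2}{4N^2}\Big)\le(1+|\mathbf k+\mathbf k'|)^2\,\omega(\mathbf k)\,\omega(\mathbf k').$$

The Lemma and Young's convolution inequality now give

$$|E_N[PF]|\le C\Lambda_N[\psi]\Big(\int\omega^2|\hat f|^2\Big)^{1/2}\Big(\int\omega^2|\hat g|^2\Big)^{1/2}.$$

By the Cauchy–Schwarz inequality and (3.6), the ensemble average is at most $C\Lambda_N[\psi]\sigma^2V^{p-2}$.

**The terms with $\alpha=p$ or $0$.** For $\alpha=p$, the function $F$ is a constant times $\int\hat f(\mathbf k)\hat\psi(-\mathbf k)e^{i\mathbf k\cdot\mathbf n/2}d\mathbf k$, and $|\hat f|\le C\int|\mathbf v|^p$. The Lemma, Hölder's inequality and (3.5) bound the averaged error by

$$C\Lambda_N[\psi]\,N^{-2}\Big\langle\int|\mathbf v|^p\Big\rangle\le C\Lambda_N[\psi]\,\sigma^2V^{p-2}.$$

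The case $\alpha=0$ is symmetric. This proves (2.1) and (2.2).

**The fixed centre.** If $|\mathbf n-\mathbf n'|\le1/N$, the two longitudinal increments differ by at most $C\sigma$ in the norm $\|\cdot\|_q$. Hence

$$|S^{(p)}(\mathbf n)-S^{(p)}(\mathbf n')|\le C\sigma V^{p-1}.$$

By Jackson's theorem on the sphere (Dai & Xu 2013, chapter 4), some polynomial of degree at most $N$ is uniformly within $C\sigma V^{p-1}$ of $S^{(p)}$. The operator $E_N$ annihilates this polynomial, and has norm $O(N^{1/2})$ by (3.4). This proves (2.3). ∎

### 3.3. Optimality: proof of Theorem 2

Take $R=1$, $N$ large and an amplitude $A\ge1/N$ that is smaller than a suitable constant. All the fields below satisfy $\sigma_q(1/N)\le CA$ and $\sigma_r(1)\le C$.

**A streak in a uniform strain.** Let

$$\mathbf u=(x,y,-2z)+A\cos(\kappa z+\varphi_0)\,\mathbf e_x ,$$

with $\varphi_0$ uniformly distributed. The increments are statistically homogeneous, so the window has no effect. For $p=2$ the strain may be omitted, which leaves a homogeneous steady solution of the Euler equations.

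Put $Q=(1-3n_z^2)^{p-2}n_x^2$. Then

$$S^{(p)}=(1-3n_z^2)^p+\tbinom p2A^2Q\,(1-\cos\kappa n_z)+\cdots .$$

The omitted terms are fixed polynomials times plane waves, with coefficients $O(A^4)$. By the Lemma,

$$E_NS^{(p)}=-\tbinom p2A^2E_Nf+O(\Lambda_NA^4),\qquad f=Q\cos\kappa n_z .$$

It therefore suffices to show that $\max|E_Nf|\ge c\Lambda_N$ for some $c>0$.

On the circle, take $\kappa=KN$ with $K\ge2$. For $|m|\le N$, the phases $\pm\kappa\sin\phi-m\phi$ have a first or second derivative of modulus at least $\kappa/4$ at every point. Van der Corput's lemma gives Fourier coefficients $f_m=O(\kappa^{-1/2})$, so that $\sum_{|m|\le N}|f_m|^2\le C/K$. The mean of $f^2$ tends to half the mean of $Q^2$. For a large fixed $K$, Parseval's identity gives $\max|E_Nf|\ge c$.

On the sphere, take $\kappa=\mu=N+1$ and the pole $\mathbf e_z$. Then

$$\bar f=\tfrac12\sin^2\theta\,(1-3\cos^2\theta)^{p-2}\cos(\mu\cos\theta),$$

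and the phases in (3.4) are $\mu(\theta\pm\cos\theta)$. The only stationary point is $\theta=\pi/2$, where

$$\theta+\cos\theta=\tfrac\pi2+\tfrac16(\theta-\tfrac\pi2)^3+\cdots .$$

The stationary phase formula for a cubic point (Stein 1993, chapter VIII) gives

$$T_Nf(\mathbf e_z)=2^{-2/3}\pi^{1/2}\mathrm{Ai}(0)\cos\Big(\frac{\mu\pi}2-\frac{3\pi}4\Big)N^{1/6}+O(1).$$

The cosine has modulus $2^{-1/2}$ for every integer $\mu$. Thus (2.1) and (2.2) are attained.

**A parallel shear flow.** Let $p$ be even, put the centre at $y=0$, and take

$$\mathbf u=(y+AW(y))\,\mathbf e_x,\qquad W=\chi_1(y)\cos(\mu\arccos2y-3\pi/4).$$

Here $\mu=N+1$, and $\chi_1\ge0$ is a nonzero smooth function supported in $(1/8,3/8)$. About the pole $\mathbf e_y$, the azimuthal mean of $S^{(p)}$ is a positive constant times

$$\sin^p\theta\,\big(|\cos\theta|+AW(\tfrac12|\cos\theta|)\big)^p .$$

The term independent of $A$ is annihilated by $E_N$. Insert the term linear in $A$ into (3.4). For $\theta<\pi/2$, the oscillating factor is $\cos^2(\mu\theta-3\pi/4)$, whose mean is $1/2$. For $\theta>\pi/2$, the two cosines are in quadrature and their product has mean zero. Hence

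$$|E_NS^{(p)}(\mathbf e_y)|\ge cAN^{1/2}-CA-CA^2N^{1/2},$$

and (2.3) is attained.

**A single field.** In each case take $A=N^{-s}$. The Hölder constants of exponent $s$ on $B$ are then bounded independently of $N$. The errors are at least $cN^{\gamma_0}$, where $\gamma_0$ is the exponent in the table.

Choose $N_1<N_2<\cdots$ with $N_i\ge2^{i^2}$, and select the field belonging to $N_i$ with probability $2^{-i}$. The structure function is the corresponding mixture. Consider its error at $N=N_i$.

The earlier terms are smooth, so their errors decay faster than any power of $N_i$. Each later term differs from a polynomial of degree $2p$ by $O(N_{i+1}^{-s})$, so together they contribute $O(N_i^{1/2}N_{i+1}^{-s})$. If the sequence grows fast enough, both contributions are negligible. The error is then at least

$$\tfrac12c\,2^{-i}N_i^{\gamma_0}\ge\tfrac12c\,N_i^{\gamma_0-1/i}.\qquad∎$$

### 3.4. Convergence and isotropy at small scales

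The fixed-centre example has statistics that vary rapidly with height. Suppose instead that, at the given $R$, every derivative of $S^{(p)}$ with respect to the centre is bounded on $|\mathbf x-\mathbf x_0|\le R/2$, uniformly in $\mathbf n$. Then the windowed rate is almost recovered. For each $\gamma>0$,

$$\max_{\mathbf n}|E_NS^{(p)}|\le C_\gamma N^{1/6+\gamma}\sigma_q(R/N)^2\sigma_r(R)^{p-2}+C_\gamma N^{-2},$$

where $C_\gamma$ also depends on those derivative bounds.

To prove this, use the window $\psi_\delta=\delta^{-3}\psi(\cdot/\delta)$, where the moments of $\psi$ of orders $1,\dots,L-1$ vanish. Then $[\psi_\delta]\le C\delta^{-5}$ and $|S^{(p)}-S^{(p)}_{\psi_\delta}|\le C\delta^L$. Apply (2.2) to the windowed function and the $O(N^{1/2})$ operator bound to the difference. It remains to take $\delta=N^{-\gamma/5}$ and $L\ge13/\gamma$.

The factors $N^{1/6}$ and $N^{1/2}$ can also be removed by changing the summation. Weight sector $j$ by $h(j/N)$, where $h$ is smooth, equals one on $[0,1]$ and vanishes beyond $2$. These filtered sums reproduce polynomials of degree at most $N$ and are uniformly bounded in the maximum norm (Wang & Sloan 2015). The proofs above then apply without either factor.

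Finally, let $\mathbf u$ be differentiable at the centre in the norm $\|\cdot\|_p$, as is expected at any finite Reynolds number. As $R\to0$,

$$R^{-p}S^{(p)}\to\langle(\mathbf n\cdot\nabla\mathbf u\cdot\mathbf n)^p\rangle$$

uniformly in $\mathbf n$. The limit is a polynomial of degree $2p$. Thus $E_NS^{(p)}=o(R^p)$ for each $N\ge2p$, however anisotropic the gradients are.

At second order, the sum up to $j=4$ is therefore asymptotically exact, even in the buffer layer. The residual seen by BLMT at small scales must come from finite separation or discretization. Anisotropy that persists as $R\to0$ appears in the amplitudes of $j=2$ and $j=4$.

## 4. SO(2) analysis

Now take $p=2$ and a field of finite energy. Let $\Phi(d\mathbf k)$ be the real part of the spectral tensor of the in-plane velocity at height $y$. It is positive semidefinite, and

$$D^{(2)}(R,\mathbf n)=2\int(1-\cos R\mathbf k\cdot\mathbf n)\ \mathbf n\cdot\Phi(d\mathbf k)\cdot\mathbf n .\tag{4.1}$$

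For a unit vector $\mathbf e$, the angular mean of $(1-\cos\mathbf k\cdot\mathbf n)(\mathbf e\cdot\mathbf n)^2$ is at least $c\min(1,|\mathbf k|^2)$. Indeed, it is continuous and positive for $\mathbf k\neq0$, is comparable to $|\mathbf k|^2$ near zero, and tends to $1/2$ at infinity. Consequently

$$\sigma_2(\ell)^2\le4\int\min(1,|\mathbf k|^2\ell^2)\,\mathrm{tr}\,\Phi(d\mathbf k)\le C\,d_0^{(2)}(y,\ell),$$

and (2.1) becomes

$$\max_{\mathbf n}|E_ND^{(2)}(y,R,\mathbf n)|\le C\,d_0^{(2)}(y,R/N).\tag{4.2}$$

The constant is absolute. **All the modes above order $N$ at scale $R$ are controlled by the isotropic mode at scale $R/N$.** In particular, the SO(2) series converges uniformly at every scale and every height.

Since $\sigma_2(\ell)^2\le\ell^2\langle|\nabla\mathbf u'|^2\rangle$, where $\mathbf u'$ is the fluctuation, the error in wall units is also at most $C\varepsilon^+(y)(R^+/N)^2$. Here $\varepsilon=\nu\langle|\nabla\mathbf u'|^2\rangle$.

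The next result shows which motions produce the error in the streamwise direction.

**Theorem 3.** *Let $N\ge4$ and $\mu=N+\frac12$. Then*

$$T_ND^{(2)}(R,\mathbf e_x)-D^{(2)}(R,\mathbf e_x)=2\int_{|k_z|R>\mu}\cos(k_xR)\,\Phi_{xx}(d\mathbf k)+\mathcal R ,$$

*where*

$$|\mathcal R|\le C\int\beta(R\mathbf k)\min\Big(1,\frac{|\mathbf k|^2R^2}{N^2}\Big)\mathrm{tr}\,\Phi(d\mathbf k),$$

$$\beta(\mathbf k)=\min\Bigg\{1,\bigg(\frac{(N+|\mathbf k|)^{1/2}}{\big||k_z|-\mu\big|}\bigg)^{1/4}\Bigg\}.$$

*Proof.* Set $R=1$. By (4.1), it suffices to show that, for quadratic $P$,

$$E_N[Pe^{i\mathbf k\cdot\mathbf n}](\mathbf e_x)=P(\mathbf e_x)\,e^{ik_x}\,\mathbf 1_{|k_z|>\mu}+O\big(\beta\min(1,|\mathbf k|^2/N^2)\big).$$

If $|\mathbf k|\le N/12$, the indicator vanishes and $\beta\ge cN^{-1/8}$. The last assertion of the Lemma then applies.

Otherwise, use (3.3) with $(k_1,k_2)=(k_x,k_z)$. For either sign, put $L=N+|\mathbf k|$ and $b=|c_1|L^{-1/2}$. We claim that

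$$H_\pm=i\pi a(0)\,\mathrm{sgn}\,c_1+O(\min(1,b^{-1/4})).$$

For $b\le1$ this is the uniform bound already proved. For $b>1$, put $\tau_0=b^{-1/4}L^{-1/2}$, so that $|c_1|\tau_0=b^{3/4}$.

On $|t|\le\tau_0$, replacing $ae^{i\Theta}$ by $a(0)e^{ic_1t}$ changes the integral by $O(\tau_0+L\tau_0^2)=O(b^{-1/4})$. The resulting sine integral equals $i\pi a(0)\,\mathrm{sgn}\,c_1+O(b^{-3/4})$. By (3.1), the dyadic ranges outside contribute $O((|c_1|\tau_0)^{-1/3})=O(b^{-1/4})$. This proves the claim.

Finally, $|c_1|\ge\big||k_z|-\mu\big|$ for both signs. Also, $\frac12[\mathrm{sgn}(k_z+\mu)-\mathrm{sgn}(k_z-\mu)]$ is the indicator of $|k_z|<\mu$, except at $|k_z|=\mu$, where $\beta=1$. Substitution in (3.3) completes the proof. ∎

The leading term is twice the streamwise correlation, at distance $R$, of the part of $u_x$ whose spanwise wavelength is below $2\pi R/\mu$. The remainder is the spectral integral behind (4.2), reduced by the weight $\beta$. This weight is small outside a transition band around $|k_z|R=\mu$.

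Unless the energy is concentrated in that band, an error of the size allowed by (4.2) therefore requires narrow motions that remain correlated over the distance $R$. This is a precise sense in which slow convergence detects streaks.

For example, let $N,R\to\infty$ with $\mu/R=K$ fixed, and suppose that the lines $|k_z|=K$ carry no energy. Then $\mathcal R\to0$ by dominated convergence.

### 4.1. Near-wall streaks

For ideal streaks, $\mathbf u=U(z)\mathbf e_x$, the error can be computed exactly. If $d\mathcal E(\kappa)$ is the one-sided spectrum of $U$, then

$$D^{(2)}=2\cos^2\phi\int[1-\cos(\kappa R\sin\phi)]\,d\mathcal E(\kappa).$$

Put $g=1-\cos(\varrho\sin\phi)$ and $I_m(\varrho)=\int_0^\varrho J_m$. For even $N$, the Jacobi–Anger formula and $2J_m'=J_{m-1}-J_{m+1}$ give

$$T_Ng(0)=1-J_0-2(J_2+\dots+J_N)=I_{N+1}(\varrho).$$

Moreover, $T_N[g\cos^2\phi](0)=\frac14(T_{N-2}+2T_N+T_{N+2})g(0)$. The true streamwise structure function is zero, but its reconstruction for even $N\ge2$ is

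$$T_ND^{(2)}(R,\mathbf e_x)=\frac12\int\big[I_{N-1}+2I_{N+1}+I_{N+3}\big](\kappa R)\,d\mathcal E(\kappa).\tag{4.3}$$

The function $I_m$ rises from nearly zero to about one near $\varrho=m$. Streaks of spacing $\lambda$ therefore need $N\gtrsim2\pi R/\lambda$. For the classical spacing $\lambda^+\approx100$ (Kline *et al.* 1967), truncation at $N=8$ fails once $R^+$ approaches $140$. This is consistent with the large-scale failure reported by BLMT.

For a single wave of amplitude $A$, with $\varrho=2\pi R/\lambda$, the same expansion gives

$$d_2^{(2)}=\tfrac14A^2(1-J_0-2J_2-J_4),\qquad d_4^{(2)}=-\tfrac14A^2(J_2+2J_4+J_6).$$

As $\varrho\to0$, we find $d_2^{(2)}\sim A^2\varrho^4/1536$ and $d_4^{(2)}\sim-A^2\varrho^2/32$. As $\varrho\to\infty$, $d_2^{(2)}\to A^2/4$ and $d_4^{(2)}\to0$. The signature of a streak is thus $m=4$ at small scales, and $m=2$ only at large scales.

The two moduli are equal at a zero of $1-J_0-3J_2-3J_4-J_6$. Tabulated Bessel functions give the values $-0.018$ at $\varrho=5.5$ and $+0.036$ at $\varrho=5.6$. Hence the modes cross at

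$$R\approx0.88\,\lambda .$$

For $\lambda^+=100$ this gives $R^+\approx88$. BLMT found $R^+\approx90$, if their $R$ is read as the separation. Real streaks have finite length and a broad spectrum, so the closeness of these numbers is only indicative.

## 5. Conclusions

Theorems 1 and 2 determine the worst-case convergence rates of the two decompositions. The SO(2) series converges without loss, and its second-order error is bounded by the isotropic mode at scale $R/N$. The SO(3) series loses $N^{1/6}$ when its centre is averaged. With a fixed centre it can diverge at Kolmogorov regularity. Averaging the centre or filtering the sum prevents this.

Slow convergence and lack of isotropy are different properties. At vanishing separation the expansion terminates, whatever the anisotropy. At finite separation, the leading streamwise SO(2) error measures long, narrow structures.

These results are kinematic. They apply to Navier–Stokes statistics at any Reynolds number, but they do not predict the scaling exponents. We also do not claim that turbulent solutions attain the worst cases of Theorem 2.

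## Appendix A. Proof of (3.1)

The estimate is trivial if $\rho(\tau)\le1$. Otherwise, use the identities

$$c_2=\Theta''\cos t-\Theta'''\sin t,\qquad c_3=\Theta''\sin t+\Theta'''\cos t,$$

$$c_1=\Theta'-c_2\sin t-c_3(1-\cos t).$$

For $|t|\le\tau\le\pi$, they imply

$$\max_{l=1,2,3}\tau^l|\Theta^{(l)}(t)|\ge c\rho(\tau).$$

The three derivatives are trigonometric polynomials of degree at most one. So $I$ splits into a bounded number of intervals, on each of which $\Theta'$ is monotone and one fixed $l$ attains the maximum.

Van der Corput's lemma (Stein 1993, chapter VIII, §1.2) states that if $|\Theta^{(l)}|\ge M$ on an interval, with $\Theta'$ monotone when $l=1$, then

$$\Big|\int ae^{i\Theta}\Big|\le C_lM^{-1/l}\Big(\sup|a|+\int|a'|\Big).$$

With $M=c\rho\tau^{-l}$, the prefactor is $C\tau\rho^{-1/l}\le C\tau\rho^{-1/3}$. ∎

## Appendix B. The tensorial decomposition

For $N\ge3p$, the bounds (2.2) and (2.3) also hold for the full tensor $\mathsf S=\langle\delta\mathbf u^{\otimes p}\rangle$, expanded by total angular momentum $j\le N$ as in Arad, L'vov & Procaccia (1999).

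Each Cartesian component obeys these bounds, by the proof in §3.2 with $P=1$. A tensor with components of spherical degree $l\ge p$ contains only total angular momenta with $|j-l|\le p$. The projection $\Pi_N$ on $j\le N$ therefore satisfies

$$\mathsf S-\Pi_N\mathsf S=E_{N-p}\mathsf S-\sum_{l=N-p+1}^{N+p}\Pi_N(E_{l-1}-E_l)\mathsf S .$$

It remains to bound $\Pi_N$ on tensors of spherical degree $l\ge2p$, uniformly in $l$. Let $\mathbf L$ be the orbital angular momentum, and let $\boldsymbol\Sigma$ be the generator acting on the tensor indices. On these tensors,

$$X=(\mathbf L+\boldsymbol\Sigma)^2-l(l+1)=2\mathbf L\cdot\boldsymbol\Sigma+\boldsymbol\Sigma^2 .$$

By Bernstein's inequality, $X$ has norm $O(l)$ in the maximum norm. Its eigenvalues are $x_j=j(j+1)-l(l+1)$. They are $O(l)$, and are separated by at least $l$.

The projection on a given $j$ is the product of the $2p$ factors $(X-x_{j'})/(x_j-x_{j'})$ with $j'\ne j$ and $|j'-l|\le p$. Each factor is bounded independently of $l$, which proves the claim. ∎
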